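\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ha}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Triangular Forms along Borel Sets]
{Triangular Forms along Borel Sets for $R$--diagonal and Free Rational Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\'Sniady and Speicher put an $R$--diagonal operator into upper triangular
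form along concentric annuli. We show that the annuli can be replaced by
arbitrary Borel sets in an arbitrary order. The distribution of a diagonal
block does not depend on the order, and its spectrum is exactly the support
of its Brown measure. The last statement fails precisely for the operators
which are not invertible but have a square integrable inverse. We also show
that every matrix of rational functions in free semicircular elements and
Haar unitaries is decomposable, with polynomial resolvent bounds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Upper triangular forms}

\subsubsection{Finite matrices}
Let $T$ be a complex matrix and let the plane be cut into disjoint sets
$B_1,\dots,B_n$. The generalized eigenvectors with eigenvalues in
$B_1\cup\dots\cup B_i$ span an invariant subspace, and these subspaces put
$T$ into block upper triangular form. Whatever the shape and the order of the
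sets, the spectrum of the $i$-th diagonal block is the set of eigenvalues
which lie in $B_i$.

\subsubsection{Borel decomposability}
Now let $T$ belong to a von Neumann algebra $\M\subseteq B(\Ha)$ with a normal
faithful tracial state $\phi$, and let $\mu_T$ be its Brown measure \cite{Br}.
Haagerup and Schultz \cite{HS} attached to every Borel set $B$ an invariant
projection $P(B)=P(T,B)\in\M$ of trace $\mu_T(B)$. For disjoint Borel sets
$B,C$ with $\mu_T(C)>0$ we consider the diagonal block
$$T_{C|B}=eTe\in e\M e,\qquad e=P(B\cup C)-P(B),$$
and we write $T_C=T_{C|\emptyset}$. The Brown measure of $T_{C|B}$ is the
normalized restriction of $\mu_T$ to $C$. This gives a lower bound for its
spectrum, but no upper bound. Following Dykema, Noles and Zanin \cite{DNZ},
we call $T$ {\bf Borel decomposable} if
\begin{equation}\label{eq:borel}
\sigma(T_{C|B})=\supp(\mu_T|_C)
\end{equation}
for all such $B$ and $C$.

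Write $\D_s=\{z:|z|\le s\}$. The {\bf upper triangular form property} of
\'Sniady and Speicher \cite{SS} asks that the blocks which belong to
concentric annuli, taken in increasing order, have their spectra in the closed
annuli. It is stated in terms of the closures of the spaces
$\{v:\limsup\|T^kv\|^{1/k}\le s\}$. Such a closure is contained in
$P(\D_s)\Ha$ by \cite{HS}, and it equals $P(\D_s)\Ha$ if
$\sigma(T_{\D_s})\subseteq\D_s$. The property is therefore a special case of
(\ref{eq:borel}).

\subsection{Applications}\label{sec:applications}

\subsubsection{Decomposability}
An operator is decomposable if, for every cover of $\C$ by two open sets,
$\Ha$ is the sum of two closed invariant subspaces on which the spectrum lies
in the respective sets. It is strongly decomposable if the same holds for its
restrictions to the local spectral subspaces of closed sets \cite{LN}. By
\cite[Sect.~3]{DNZ}, Borel decomposability implies strong decomposability, and
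every decomposable $T\in\M$ satisfies
\begin{equation}\label{eq:dec}
\sigma(T_{C|B})\subseteq\overline{B\cup C}\cap\overline{\C\setminus B}.
\end{equation}
In particular, a decomposable $T$ has the upper triangular form property and
satisfies $\sigma(T)=\supp\mu_T$.

\subsubsection{Schur decomposition}
For every continuous spectral ordering, Dykema, Sukochev and Zanin \cite{DSZ}
constructed a decomposition $T=N+Q$ with $N$ normal, $\mu_N=\mu_T$ and
$\mu_Q=\delta_0$. If $T$ is strongly decomposable then $Q$ is quasinilpotent.
If $T$ is decomposable then $|(T-\lambda)^k|^{1/k}$ converges in norm for
every $\lambda\in\C$. Both statements are proved in \cite{DNZ}.

\subsection{Results and methods}
Dykema and Haagerup proved the upper triangular form property for circular
free Poisson elements \cite{DH1}, and the main theorem of \cite{SS} extends it
to $R$--diagonal operators. General sets have been treated for
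$DT$--operators, which are strongly decomposable \cite{DH2} and Borel
decomposable \cite{DNZ}. These include the circular free Poisson elements. As
far as we know, even decomposability has been open for general invertible
$R$--diagonal operators.

Call an $R$--diagonal operator $x$ {\bf exceptional} if it is injective and
not invertible, and $\phi[(xx^*)^{-1}]<\infty$. This happens, for instance, if
$xx^*$ has the density $2t$ on $[0,1]$. That such operators have a spectrum
larger than the support of the Brown measure is known from Haagerup and Larsen
\cite{HL}. We prove the following.
\begin{itemize}
\item For every $R$--diagonal $x$, the distribution of $x_{C|B}$ does not
depend on $B$ (Theorem \ref{theo:exchange}).
\item An $R$--diagonal operator is Borel decomposable if and only if it is not
exceptional (Theorem \ref{theo:main} and Corollary \ref{cor:equiv}). In the
exceptional case (\ref{eq:borel}) still holds outside the closed inner disc.
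This case has to be excluded from the main theorem of \cite{SS} as well.
\item Every matrix of rational functions in free semicircular elements and
Haar unitaries is decomposable. It satisfies (\ref{eq:borel}) for every $C$,
under a mild condition on the boundary of $B$ (Theorem \ref{theo:rational}).
\end{itemize}
The closest predecessor of the last result is the theorem of Collins,
Kitagawa, Miyagawa, Yuan and Zhong \cite{CKMYZ} that $\sigma(T)=\supp\mu_T$
for every scalar polynomial in free semicircular elements. This is the case
$B=\emptyset$, $C=\C$ of (\ref{eq:borel}). It answered the polynomial case of
a question of Miyagawa \cite{Mi}, and Theorem \ref{theo:rational} settles the
rational case too.

Section \ref{chap:prelim} collects known facts. In Section \ref{chap:exchange}
we exchange diagonal blocks. As in \cite{DH1}, we use the Schur form of a
random matrix, but a symmetry takes the place of the independence of its
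entries. Section \ref{chap:main} combines the exchange with a freeness theorem
from \cite{SS} and gives the main result. Section \ref{chap:rational} treats
rational operators by an independent method, based on dilations and the
\L ojasiewicz inequality. Section \ref{chap:open} states what we leave open.

\section{Preliminaries}\label{chap:prelim}

\subsection{Triangular operators}
Distribution always means $*$--distribution. Spectra, inverses and
distributions of elements of $e\M e$ are taken in this algebra, with the state
$\phi_e=\phi/\phi(e)$. The distribution determines the spectrum. For $k=k^*$
we put $\osc k=\max\sigma(k)-\min\sigma(k)$.

Since $\M$ is finite, an element which is bounded below is invertible, and an
element is injective if and only if it has dense range. Hence a block upper
triangular element is invertible (resp.\ injective) if and only if its
diagonal blocks are, and the diagonal blocks of the inverse are their
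inverses. In particular, if $Tp=pTp$ and $q=I-p$, then
\begin{equation}\label{eq:union}
\sigma(T)=\sigma(pTp)\cup\sigma(qTq).
\end{equation}
Moreover $\mu_T=\phi(p)\mu_{pTp}+\phi(q)\mu_{qTq}$, we have
$\supp\mu_T\subseteq\sigma(T)$, and $\phi(T^k)=\int z^k\,d\mu_T$; see
\cite{Br}.

\subsection{Haagerup--Schultz projections}
By \cite[Theorem 1.1]{HS}, $P(T,B)$ is the unique invariant projection of
trace $\mu_T(B)$ for which the Brown measures of the two diagonal blocks are
concentrated on $B$ and on $\C\setminus B$. It is hyperinvariant, so it lies
in the von Neumann algebra generated by $T$. We have
$P(B)\vee P(C)=P(B\cup C)$ \cite{CDSZ}, and consequently
\begin{equation}\label{eq:continuity}
\|P(B)-P(B')\|_2\le 2\mu_T(B\triangle B')^{1/2}.
\end{equation}
Furthermore $I-P(T,B)=P(T^*,\{\bar z:z\notin B\})$
\cite[Corollary 7.27]{HS}, and the $P(\D_s)$ are spectral projections of the
strong limit of $|T^k|^{1/k}$ \cite[Theorem 8.1]{HS}.

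\subsection{$R$--diagonal operators}\label{sec:rdiag}
An operator $x$ is $R$--diagonal if it is distributed as $u|x|$, where $u$ is
a Haar unitary free from $|x|$. We write
$$h=xx^*,\qquad \mu=\mu_x,\qquad p_s=P(x,\D_s),\qquad r=\phi(h^{-1})^{-1/2},$$
with $r=0$ if $h$ has a kernel or $h^{-1}$ is not integrable. Thus $x$ is
exceptional if and only if $r>0$ and $x$ is not invertible.

If $h$ is a scalar then $x$ is normal. Otherwise, by \cite{HL}, the support of
$\mu$ is the annulus $r\le|z|\le\|x\|_2$, circles of positive radius centered
at $0$ are $\mu$--null, and $\mu(\{0\})=\phi(\ker x)$.

By \cite[Sect.~3.2]{SS}, $h$ is free from $\{(x^*)^kx^k:k\ge1\}$, and hence
from $\{p_s:s\ge0\}$. If an element $h$ is free from an algebra $\mathcal B$
which contains a projection $q$, then $qhq$ is free from $q\mathcal Bq$ with
respect to $\phi_q$ \cite{NS}. Therefore, for $q=I-p_s$ and $s'>s$,
\begin{equation}\label{eq:free}
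qhq\ \text{ and }\ p_{s'}-p_s\ \text{ are free in } q\M q.
\end{equation}

\subsection{Free compressions}
\begin{lemma}\label{lem:compression}
Let $k=k^*$ be free from a projection $e$ of trace $\theta>0$.
\begin{enumerate}
\item We have $\|eke-\phi(k)e\|\le2\sqrt\theta\,\osc k$.
\item If $k\ge0$ and $\theta<1-\phi(\ker k)$, then $eke$ is invertible.
\item If $k\ge0$ and $\theta=1-\phi(\ker k)<1$, then
$\phi_e[(eke+\epsilon)^{-1}]\to\infty$ as $\epsilon\downarrow0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be a projection of trace $t$ which is free from $e$. The distribution
of $efe\in e\M e$ is well known \cite{VDN}. It has an atom at $0$ only if
$t<\theta$, an atom at $1$ only if $t>1-\theta$, and apart from these the
density
$$\frac{\sqrt{(\lambda_+-\lambda)(\lambda-\lambda_-)}}
{2\pi\theta\lambda(1-\lambda)}\ \text{ on }[\lambda_-,\lambda_+],\qquad
\lambda_\pm=\big(\sqrt{t(1-\theta)}\pm\sqrt{\theta(1-t)}\big)^2.$$
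Hence $\|efe-te\|\le\theta+\sqrt\theta$. Integration over the spectral
projections $1_{[\lambda,\infty)}(k)$ gives (1). For (2) use $k\ge\epsilon f$,
where $f=1_{[\epsilon,\infty)}(k)$ has trace greater than $\theta$. For (3)
use $k\le\|k\|f$, where $f$ is the support of $k$. Then $t=\theta$, and the
density is of order $\lambda^{-1/2}$ near $0$.
\end{proof}

\section{Exchange of diagonal blocks}\label{chap:exchange}

\subsection{Biinvariant random matrices}
The identity behind the next lemma is an elementary form of the Weyl symmetry
of the Harish-Chandra transform. For the use of harmonic analysis of this kind
on biinvariant ensembles see \cite{KK}.

\begin{lemma}\label{lem:finite}
Let $X$ be a random $n\times n$ matrix with a density $f$ which depends only
on the singular values. For disjoint Borel sets $B,C$, the unitary
equivalence classes of $X_{C|B}$ and of $X_C$ have the same law.
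\end{lemma}
\begin{proof}
Let $B'=\C\setminus(B\cup C)$ and restrict to the event that $X$ has $j,k,l$
eigenvalues in $B,C,B'$, respectively. On this event
$$X=UYU^*,\qquad Y=\begin{bmatrix}a&*&*\\0&c&*\\0&0&d\end{bmatrix},$$
with $\sigma(a)\subseteq B$, $\sigma(c)\subseteq C$, $\sigma(d)\subseteq B'$.
The unitary $U$ is unique modulo $U(j)\times U(k)\times U(l)$. Modulo block
upper triangular matrices, the differential of this parametrization is
$\Xi\mapsto[\Xi,Y]$, acting on the blocks below the diagonal. So the Jacobian
is a constant times $J(a,c,d)=\prod|\lambda-\lambda'|^2$, where the product is
over pairs of eigenvalues from different diagonal blocks. The expectation, on
our event, of a conjugation invariant function $\Phi\ge0$ of $X_{C|B}$ is thus
\begin{equation}\label{eq:schur}
\gamma_{jkl}\int\Phi(c)\,J(a,c,d)\,F(a,c,d)\,da\,dc\,dd.
\end{equation}
Here $F(a,c,d)$ is the integral of $f(Y)$ over the starred blocks. The constant
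$\gamma_{jkl}$ is the volume of the flag manifold, which is symmetric in
$j,k,l$. For $X_C$ we use the order $C,B,B'$ and obtain (\ref{eq:schur}) with
$F(c,a,d)$. It remains to prove that $F(a,c,d)=F(c,a,d)$.

The function
$g(Z)=\int f\left[\begin{smallmatrix}Z&w\\0&d\end{smallmatrix}\right]dw$ is
invariant under left and right multiplication of $Z$ by unitaries, so it
depends only on the singular values of $Z$. We have to show that
$$\int g\begin{bmatrix}a&b\\0&c\end{bmatrix}db=
\int g\begin{bmatrix}c&b^*\\0&a\end{bmatrix}db.$$
Neither side changes if $a$ or $c$ is multiplied on the left or on the right
by a unitary, so we may assume that $a,c\ge0$. The second matrix is then
obtained from the first by taking the adjoint and permuting the blocks, and
the integrands agree.
\end{proof}

\subsection{Convergence of spectral subspaces}
\begin{lemma}\label{lem:convergence}
Let $X_n$ be uniformly bounded matrices which converge in distribution to $T$,
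and suppose that $\mu_{X_n}\to\mu_T$ weakly. If $B$ and $B'$ have
$\mu_T$--null boundaries, then $(X_n,P(X_n,B),P(X_n,B'))$ converges in
distribution to $(T,P(T,B),P(T,B'))$.
\end{lemma}
\begin{proof}
Put $p_n=P(X_n,B)$ and consider $X=(X_n)$ and $p=(p_n)$ in the tracial
ultraproduct along an arbitrary free ultrafilter. Since $X$ is distributed as
$T$, it suffices to show that $p=P(X,B)$.

Clearly $p$ is invariant and has trace $\mu_T(B)$. Let $\nu_1,\nu_2$ be the
Brown measures of the two diagonal blocks, multiplied by $\phi(p)$ and
$\phi(I-p)$. Write $U_\nu(z)=\int\log|w-z|\,d\nu(w)$. For $\epsilon>0$,
$$U_{\mu_{X_n}|_B}(z)\le
\tfrac12\tr\big[p_n\log(p_n|X_n-z|^2p_n+\epsilon)\big],$$
where $\tr$ is the normalized trace. The left side converges to $U_{\mu_T|_B}$
in the sense of distributions. The right side converges locally uniformly
along the ultrafilter. Letting $\epsilon\to0$ afterwards, we get
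$U_{\mu_T|_B}\le U_{\nu_1}$ almost everywhere. In the same way
$U_{\mu_T|_{\C\setminus B}}\le U_{\nu_2}$. As $\nu_1+\nu_2=\mu_T$, both
inequalities are equalities. Hence $\nu_1=\mu_T|_B$ and
$\nu_2=\mu_T|_{\C\setminus B}$, which characterizes $P(X,B)$.
\end{proof}

\subsection{The exchange theorem}
\begin{theorem}\label{theo:exchange}
Let $x$ be $R$--diagonal and let $B,C$ be disjoint Borel sets with $\mu(C)>0$.
Then $x_{C|B}$ and $x_C$ are identically distributed.
\end{theorem}
\begin{proof}
Choose uniformly bounded positive matrices $\Sigma_n$ which converge in
distribution to $|x|$, and independent Haar unitary matrices $U_n,U_n'$. Then
$U_n\Sigma_nU_n'$ converges in distribution to $x$ almost surely \cite{HP}.
Let $G_n$ be complex Ginibre matrices with entries of variance $1/n$,
independent of the unitaries. By \'Sniady's regularization theorem
\cite[Theorem 6]{Sn}, there are positive numbers $t_n\to0$ such that
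$$X_n=U_n\Sigma_nU_n'+\sqrt{t_n}\,G_n$$
satisfies $\mu_{X_n}\to\mu$ almost surely. Since $\sup\|G_n\|<\infty$ almost
surely, Lemma \ref{lem:convergence} applies to almost every sample. Lemma
\ref{lem:finite} applies to each $X_n$.

Suppose that $B$ and $C$ have $\mu$--null boundaries, and let $w$ be a
$*$--monomial. The random variables $n^{-1}\operatorname{Tr}w((X_n)_{C|B})$
and $n^{-1}\operatorname{Tr}w((X_n)_C)$ have the same law. They converge
almost surely to $\phi(w(x_{C|B}))$ and $\phi(w(x_C))$, so these numbers are
equal. The sets with null boundary form a dense subalgebra of the measure
algebra of $\mu$, and the general case follows from (\ref{eq:continuity}).
\end{proof}

Together with (\ref{eq:union}) this gives, for disjoint $C$ and $C'$,
\begin{equation}\label{eq:additive}
\sigma(x_{C\cup C'})=\sigma(x_C)\cup\sigma(x_{C'}).
\end{equation}
Here and below, blocks which belong to null sets are omitted.

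\section{The main result}\label{chap:main}

In Sections \ref{sec:annuli} and \ref{sec:normal} we assume that $h$ is not a
scalar. We fix $s_0\ge0$ and $\gamma>0$ such that
\begin{equation}\label{eq:gamma}
(I-p_{s_0})h(I-p_{s_0})\ge\gamma(I-p_{s_0}).
\end{equation}
Such a $\gamma$ exists for every $s_0>r$ by Lemma \ref{lem:compression}(2),
because then $\phi(p_{s_0})>\phi(\ker h)$. If $x$ is invertible we may take
$s_0=0$. By an annulus we mean a set $A=\{s<|z|\le s'\}$ with $s\ge s_0$ and
$\mu(A)>0$.

\subsection{Singular values of the blocks}\label{sec:annuli}
\begin{lemma}\label{lem:annulus}
For every annulus $A$ there is an interval $J_A\subseteq[\gamma,\|h\|]$ of
length $|J_A|\le16\gamma^{-2}\|h\|^3\sqrt{\mu(A)}$ with the following
properties. If $y=x_{C|B}$ with $C\subseteq A$, then the spectra of $y^*y$ and
$yy^*$ lie in $J_A$. Moreover $|z|^2\in J_A$ for $\mu$--almost all $z\in A$.
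\end{lemma}
\begin{proof}
We begin with the block considered in \cite[Sect.~5.1]{SS}. Put $q=I-p_s$,
$e=p_{s'}-p_s$, $c=qxq$ and $y_0=exe$. Then $cc^*=qhq\ge\gamma q$. Since $e$
is invariant for $c$,
$$(y_0y_0^*)^{-1}=eke,\qquad k=(qhq)^{-1}.$$
Lemma \ref{lem:compression}(1) and (\ref{eq:free}) give
$$\osc k\le\gamma^{-2}\osc(qhq)\le4\gamma^{-2}\|h\|\sqrt{\phi(q)},\qquad
\osc(eke)\le4\sqrt{\phi(e)/\phi(q)}\,\osc k.$$
As $\|h\|^{-1}e\le eke\le\gamma^{-1}e$, the convex hull $J_A$ of
$\sigma(y_0y_0^*)=\sigma(y_0^*y_0)$ has the stated position and length.

By Theorem \ref{theo:exchange}, $\sigma(x_A^*x_A)\subseteq J_A$. Hence
$|z|^2\in J_A$ on $\sigma(x_A)\supseteq\supp(\mu|_A)$. If $C\subseteq A$, then
$x_C$ is a restriction of $x_A$, so $x_C^*x_C$ is a compression of $x_A^*x_A$
and has its spectrum in $J_A$. Thus $x_C$ is invertible, and $x_Cx_C^*$ has
the same spectrum. Another application of Theorem \ref{theo:exchange} passes
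from $x_C$ to $x_{C|B}$.
\end{proof}

\subsection{Approximation by normal operators}\label{sec:normal}
\begin{lemma}\label{lem:normal}
There is a constant $K$, depending only on $\gamma$ and $\|h\|$, with the
following property. For every annulus $A$ and every Borel set $C\subseteq A$
with $\mu(C)>0$, there is a normal $N\in P(C)\M P(C)$ with distribution
$\mu|_C/\mu(C)$ such that
$$\|x_C-N\|\le K\sqrt{\mu(A)}.$$
\end{lemma}
\begin{proof}
By repeated bisection, cut $A$ into annuli $A_{j,1},\dots,A_{j,2^j}$ of equal
measure, listed in increasing order. Let $y_{j,i}=e_{j,i}xe_{j,i}$ be the
diagonal blocks of $x_C$ for the ordered partition $(C\cap A_{j,i})_i$. Put
$N_j=\sum_iy_{j,i}$, so that $N_0=x_C$. By Lemma \ref{lem:annulus} the
intervals $J_{A_{j,i}}$ have length at most
$\delta_j=16\gamma^{-2}\|h\|^3\sqrt{2^{-j}\mu(A)}$. Choose a point
$\rho_{j,i}$ in each of them. Then
\begin{equation}\label{eq:almost}
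\|y_{j,i}^*y_{j,i}-\rho_{j,i}e_{j,i}\|\le\delta_j,\qquad
\|y_{j,i}y_{j,i}^*-\rho_{j,i}e_{j,i}\|\le\delta_j.
\end{equation}

At the next bisection $y_{j,i}$ becomes
$\left[\begin{smallmatrix}a&b\\0&c\end{smallmatrix}\right]$. The off-diagonal
entry of $y_{j,i}^*y_{j,i}$ is $a^*b$, and $\|a^{-1}\|\le\gamma^{-1/2}$. So
$\|b\|\le\gamma^{-1/2}\delta_j$. The difference $N_j-N_{j+1}$ is the direct
sum of these operators $b$. Hence $N_j$ converges in norm to an operator $N$
with $\|x_C-N\|\le\gamma^{-1/2}\sum_j\delta_j$. By (\ref{eq:almost}), $N$ is
normal.

For fixed $k\ge l\ge0$, (\ref{eq:almost}) and the last assertion of Lemma
\ref{lem:annulus} give
\begin{align*}
\phi\big(N_j^k(N_j^*)^l\big)
&=\sum_i\rho_{j,i}^l\,\phi(y_{j,i}^{k-l})+O(\delta_j)\\
&=\sum_i\rho_{j,i}^l\int_{C\cap A_{j,i}}z^{k-l}\,d\mu+O(\delta_j)
=\int_Cz^k\bar z^l\,d\mu+O(\delta_j).
\end{align*}
Letting $j\to\infty$ identifies the distribution of $N$.
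\end{proof}

\subsection{Spectra of the blocks}
\begin{theorem}\label{theo:main}
Let $x$ be $R$--diagonal and let $B,C$ be disjoint Borel sets with $\mu(C)>0$.
If $x$ is not exceptional, then
$$\sigma(x_{C|B})=\supp(\mu|_C).$$
If $x$ is exceptional, then
\begin{equation}\label{eq:exceptional}
\supp(\mu|_C)\subseteq\sigma(x_{C|B})\subseteq\supp(\mu|_C)\cup\D_r,
\end{equation}
and the first inclusion is an equality whenever $\supp(\mu|_C)$ does not meet
$\D_r$.
\end{theorem}
\begin{proof}
The theorem is clear for normal $x$, so let $h$ be nonscalar. By Theorem
\ref{theo:exchange} we may take $B=\emptyset$. Only the upper bounds for the
spectrum need proof.

{\bf Away from the inner disc.}
Let $s_0$ satisfy (\ref{eq:gamma}) and let $C\subseteq\{|z|>s_0\}$. Up to a
null set, cut $\{|z|>s_0\}$ into finitely many annuli $A$ of measure at most
$\epsilon$. For normal $N$ we have $\|(N-z)^{-1}\|=1/\dist(z,\sigma(N))$. So,
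by Lemma \ref{lem:normal}, each $\sigma(x_{C\cap A})$ lies within distance
$K\sqrt\epsilon$ of $\supp(\mu|_C)$. By (\ref{eq:additive}) the same is true
of $\sigma(x_C)$. Letting $\epsilon\to0$, we get $\sigma(x_C)=\supp(\mu|_C)$.
This settles the case of invertible $x$, and also the case where
$\supp(\mu|_C)$ does not meet $\D_r$.

{\bf The inner disc.}
The projection $p_0$ dominates the kernel projection of $x$ and has the same
trace, so $xp_0=0$. For $s>r$ put
$$q=I-p_0,\qquad k=qhq,\qquad e=p_s-p_0,\qquad y=exe=qxe.$$
Then $yy^*\le k$. For $\epsilon>0$ it follows that
$y^*e(k+\epsilon)^{-1}ey\le e$. As $s\downarrow r$ we have $\phi(e)\to0$, so
(\ref{eq:free}) and Lemma \ref{lem:compression}(1) give
$$\limsup_{s\downarrow r}\|y\|^2\le\frac1{\phi_q[(k+\epsilon)^{-1}]}.$$
The right side tends to $r^2$ as $\epsilon\downarrow0$. For $p_0=0$ this is
the definition of $r$, and for $p_0\ne0$ it is Lemma
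\ref{lem:compression}(3).

Therefore, given $r'>r$, we have $\sigma(x_{\D_s})\subseteq\D_{r'}$ for some
$s>r$. By (\ref{eq:additive}) and the first step,
$$\sigma(x_C)\subseteq\sigma(x_{\D_s})\cup\sigma(x_{C\setminus\D_s})
\subseteq\D_{r'}\cup\supp(\mu|_C).$$
This proves (\ref{eq:exceptional}) for every $x$. Finally, let $r=0$. If
$0\in\supp(\mu|_C)$, then both inclusions in (\ref{eq:exceptional}) are
equalities. Otherwise the first step applies.
\end{proof}

\begin{corollary}\label{cor:equiv}
For an $R$--diagonal operator $x$ the following are equivalent:
\begin{enumerate}
\item $x$ is not exceptional;
\item $x$ is Borel decomposable;
\item $x$ is strongly decomposable;
\item $x$ is decomposable;
\item $x$ has the upper triangular form property.
\end{enumerate}
In this case $x=N+Q$, where $N$ is normal, $\mu_N=\mu$, and $Q$ is
quasinilpotent.
\end{corollary}
\begin{proof}
By Theorem \ref{theo:main} and Section \ref{sec:applications}, only
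$(5)\Rightarrow(1)$ remains. Let $x$ be exceptional and $0<s<r$. Then $p_s=0$,
so the outer block for the radius $s$ is $x$ itself. Its spectrum contains $0$
and is not contained in $\{|z|\ge s\}$.
\end{proof}

\section{Rational functions of free variables}\label{chap:rational}

\subsection{The statement}
Let $\M$ be generated by a finite free family, each member of which is a
standard semicircular element or a Haar unitary. We let $\M$ act on $L^2(\M)$.
An element is \emph{rational} if it is obtained from the generators and the
scalars by sums, products, and inverses of elements invertible in $\M$. The
rational elements form a $*$--algebra.

We call a Borel set $B$ \emph{tame} if $\log\min(1,\dist(z,\partial B))$ is
locally integrable with respect to area. For example, $B$ is tame if its
boundary has locally upper box dimension less than $2$.

\begin{theorem}\label{theo:rational}
Let $T$ be a square matrix with rational entries. There are $K>0$ and an
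integer $\kappa\ge1$ such that the following hold.
\begin{enumerate}
\item If $0<\rho\le1$ and $f$ is a vector valued function holomorphic near the
disc $|z-z_0|\le\rho$, then
$$\|f(z_0)\|\le K\rho^{-\kappa}\sup_{|z-z_0|\le\rho}\|(T-z)f(z)\|.$$
\item $T$ is decomposable. For every Borel set $C$ and $z\notin\overline C$,
$$\|(T_C-z)^{-1}\|\le K\min(1,\dist(z,C))^{-\kappa}.$$
\item If $B$ is tame, then $\sigma(T_{C|B})=\supp(\mu_T|_C)$ for every Borel
set $C$ disjoint from $B$.
\end{enumerate}
\end{theorem}

We will pass to a larger class of representations, in which approximate
eigenvectors become exact. There we show that only boundedly many eigenvectors
with distinct eigenvalues can be close to each other. This statement is
semialgebraic, so it has a quantitative form, which yields (1).

\subsection{Fock space and linear pencils}
Let $\Lambda_+$ index the generators. For a semicircular generator put
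$\bar a=a$ and $\chi_a=0$. For a unitary generator add a new letter $\bar a$,
and put $\bar{\bar a}=a$ and $\chi_a=\chi_{\bar a}=1$. Let $\Lambda$ be the
set of all letters. A word is \emph{reduced} if it has no subword $a\bar a$
with $\chi_a=1$. The symbols $\alpha,\beta$ will denote reduced words.

Let $\F$ have the orthonormal basis $(\delta_\alpha)$, and let
$\Omega=\delta_\emptyset$. Put $S_a\delta_\alpha=\delta_{a\alpha}$ if
$a\alpha$ is reduced, and $S_a\delta_\alpha=0$ otherwise. The free product
construction \cite{VDN} identifies $L^2(\M)$ with $\F$ and the generators with
$$x_a=S_a+S_{\bar a}^*,\qquad a\in\Lambda_+.$$
The $*$--polynomials correspond to the finitely supported vectors.

For $a\in\Lambda_+$ let $D_a$ delete the last letter of a word which ends with
$a$, and annihilate the other words. A check on basis vectors gives
\begin{equation}\label{eq:dual}
[D_a,x_b]=\delta_{ab}\langle\,\cdot\,,\Omega\rangle\Omega,
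\qquad a,b\in\Lambda_+.
\end{equation}
Finite rank commutators of this kind are a familiar tool for rational
functions of free variables; see \cite{MSY,Mi}.

A \emph{pencil} of size $k$ is an operator
$L=c_0+\sum_{a\in\Lambda_+}c_a\otimes x_a$ on $\F^k=\C^k\otimes\F$, with
$c_0,c_a\in M_k(\C)$. When we call a pencil injective or invertible, we always
refer to this operator. It is \emph{irreducible} if there are no subspaces
$U,Y\subseteq\C^k$ with $0<\dim U=\dim Y<k$ such that all the coefficients map
$U$ into $Y$. For every pencil there are $g,g'\in GL_k(\C)$ such that $gLg'$
is block upper triangular with irreducible square diagonal blocks.

\begin{lemma}\label{lem:dichotomy}
Let $L$ be irreducible and injective, and let
$Y=\{y\in\C^k:y\otimes\Omega\in L\F^k\}$. Then either $Y=0$, or the ranges of
$L$ and of $L^*$ both contain all finitely supported vectors.
\end{lemma}
\begin{proof}
Let $Lf=y\otimes\Omega$ and let $p$ be a $*$--polynomial. Right multiplication
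by $p$ commutes with $L$, so $L(fp)=y\otimes p\Omega$. Hence the range of $L$
contains all finitely supported vectors of $Y\otimes\F$. By (\ref{eq:dual}),
$$c_a(fp)(\emptyset)\otimes\Omega=y\otimes D_ap\Omega-LD_a(fp)\in L\F^k.$$
Choosing $p^*\Omega=\delta_\alpha$, we get $c_af(\alpha)\in Y$. The equation
$Lf=y\otimes\Omega$ then gives $c_0f(\alpha)\in Y$ as well.

Let $U$ be the span of all the values $f(\alpha)$ of all such $f$. The
coefficients of $L$ map $U$ into $Y$, and $L:U\otimes\F\to Y\otimes\F$ is
injective with dense range. Polar decomposition in $M_k(\M)$ gives
$\dim U=\dim Y$. So $Y=0$ or $Y=\C^k$. In the second case the inverse of $L$
in the algebra of affiliated operators has entries in $L^2(\M)$. The same is
then true for $L^*$, and right multiplication finishes the proof.
\end{proof}

\subsection{Systems and their finite models}
A \emph{system} on a Hilbert space $H$ is a family $V=(V_a)_{a\in\Lambda}$ of
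partial isometries such that, with $Q_a=V_aV_a^*$,
\begin{equation}\label{eq:system}
V_a^*V_b=\delta_{ab}(I-\chi_aQ_{\bar a}).
\end{equation}
The family $(S_a)$ is an example. We put $Q_0=I-\sum_aQ_a$ and
$V_\alpha=V_{\alpha_1}\cdots V_{\alpha_j}$. Products along words which are not
reduced vanish. For $|\alpha|\ge2$ we have
\begin{equation}\label{eq:cancel}
V_\alpha^*V_a=V_{\beta}^*\ \text{ if }\alpha=a\beta,\qquad
V_\alpha^*V_a=0\ \text{ if }\alpha_1\neq a.
\end{equation}
The spaces $V_\alpha Q_0H$ are mutually orthogonal copies of $Q_0H$. Their sum
reduces $V$, and on it $V$ is a multiple of $(S_a)$. We call this sum the
\emph{Fock part} of $V$.

Let $L^V$ be obtained from $L$ by substituting $V_a+V_{\bar a}^*$ for $x_a$.
By (\ref{eq:system}), $\|L^Vv\|^2$ is a linear combination of the numbers
\begin{equation}\label{eq:gram}
\langle V_\alpha^*w,V_\beta^*w'\rangle,\qquad |\alpha|,|\beta|\le2,
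\end{equation}
where $w,w'$ are coordinates of $v\in H^k$. The coefficients of this
combination do not depend on $V$, and they are polynomials in the real and
imaginary parts of the entries of $c_0,c_a$.

A \emph{finite model} is a family $(A_a)_{a\in\Lambda}$ of partial isometries
on a finite dimensional Hilbert space $E$ such that $A_aA_b^*=0$ for $a\ne b$,
and $\chi_aA_{\bar a}A_a=0$. The finite models on a given $E$ form a compact
real algebraic set. The next lemma is a variant of the isometric dilation of a
row contraction \cite{Po}.

\begin{lemma}\label{lem:extension}
Every finite model extends to a system $\tilde V$ on a space
$\tilde H\supseteq E$ such that $\tilde V_a^*|_E=A_a$ and
$\tilde Q_a|_E=A_a^*A_a$.
\end{lemma}
\begin{proof}
The operator $\Pi_a=I-A_aA_a^*-\chi_aA_{\bar a}^*A_{\bar a}$ is a projection.
Let $\tilde H$ be the direct sum of $E$ and of the spaces
$\delta_\alpha\otimes\Pi_bE$, where $\alpha$ is nonempty and $b$ is its last
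letter. Put
$$\tilde V_a\xi=A_a^*\xi+\delta_a\otimes\Pi_a\xi\quad(\xi\in E),\qquad
\tilde V_a(\delta_\alpha\otimes\eta)=S_a\delta_\alpha\otimes\eta.$$
This is a partial isometry. Its range is the sum of $A_a^*E$ and of the
summands with $\alpha_1=a$. Its kernel is zero if $\chi_a=0$, and is the range
of $\tilde V_{\bar a}$ if $\chi_a=1$. The assertions follow.
\end{proof}

Conversely, let $V$ be a system and let $w_1,\dots,w_l\in H$. Put
\begin{equation}\label{eq:W}
W=\spann\{Q_bw_i,\ Q_bV_a^*w_i:\ a\in\Lambda,\ b\in\Lambda\cup\{0\},\
1\le i\le l\}
\end{equation}
and $E=W+\sum_aV_a^*W$. Then $\dim E\le l(|\Lambda|+1)^3$. The projection
$\Pi_W$ onto $W$ commutes with each $Q_b$, so $A_a=V_a^*\Pi_W|_E$ is a finite
model. Its extension satisfies $\tilde V_a^*=V_a^*$ and $\tilde Q_b=Q_b$ on
$W$. Hence the numbers (\ref{eq:gram}) are preserved, and
\begin{equation}\label{eq:same}
\|L^{\tilde V}v\|=\|L^Vv\|
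\end{equation}
whenever the coordinates of $v$ are among the $w_i$. By adding a summand on
which all $A_a$ vanish, we can arrange that $\dim E=l(|\Lambda|+1)^3$.

\subsection{Kernels of pencils}
Call a subspace \emph{coinvariant} if it is invariant under all $V_a^*$ and
$Q_a$. The next lemma says that kernel vectors are finitely correlated, in the
sense familiar for Cuntz algebras \cite{BJKW}.

\begin{lemma}\label{lem:correlated}
Let $L$ be injective and let $L^Vv=0$. Then the space $W$ which (\ref{eq:W})
assigns to the coordinates of $v$ is coinvariant, and $Q_0W=0$.
\end{lemma}
\begin{proof}
By (\ref{eq:same}), $L^{\tilde V}v=0$. Since $L$ is injective, the coordinates
of $v$ are orthogonal to the Fock part of $\tilde V$. The orthogonal
complement of the Fock part is reducing, so it contains $W$ and
$E=W+\sum_aV_a^*W$. Thus $\tilde Q_0E=0$. This means that
$E=\bigoplus_aA_a^*A_aE=\bigoplus_aQ_aW\subseteq W$.
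\end{proof}

A pencil acts by locally finite sums on arbitrary vector valued functions of
reduced words, and it changes the length of a word by at most one. Suppose
that $Q_0=0$ and $L^Vv=0$, and put $\psi(\alpha)=V_\alpha^*v\in H^k$. By
(\ref{eq:system}) and (\ref{eq:cancel}), $(L\psi)(\alpha)=V_\alpha^*L^Vv$ for
$\alpha\notin\{\emptyset\}\cup\Lambda_+$. Therefore
\begin{equation}\label{eq:psi}
\supp L\psi\subseteq\{\emptyset\}\cup\Lambda_+,\qquad
\sum_{|\alpha|=j}\|\psi(\alpha)\|^2=\|v\|^2\quad\text{for all }j.
\end{equation}

\begin{lemma}\label{lem:weyl}
If $Q_0=0$ and $\ker L^V\ne0$, then $L$ is not invertible.
\end{lemma}
\begin{proof}
Let $\psi_j\in\F^k\otimes H$ be the restriction of $\psi$ to the words of
length at most $j$. Then $\|\psi_j\|^2=(j+1)\|v\|^2$. On the other hand
$L\psi_j$ is supported on the lengths $0,1,j,j+1$, and it is bounded in $j$ by
(\ref{eq:psi}).
\end{proof}

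\begin{lemma}\label{lem:localization}
Let $V$ be a system with $Q_0=0$. Suppose that $W_1$ is a finite dimensional
coinvariant subspace and that the spaces $V_\beta W_1$ span a dense subspace
of $H$. If $L$ is irreducible and injective, then
$$\ker L^V\subseteq\K^k,\qquad\text{where }\K=\sum_{a\in\Lambda}V_aW_1.$$
\end{lemma}
\begin{proof}
Let $L^Vv=0$. By Lemma \ref{lem:correlated}, some finite dimensional
coinvariant space $W\supseteq W_1$ contains the coordinates of $v$. For
$\xi\in W$ define $\psi^\xi(\alpha)=\langle V_\alpha^*v,\xi\rangle\in\C^k$
coordinatewise. We distinguish the two cases of Lemma \ref{lem:dichotomy}.

{\bf The case $Y\ne0$.}
Choose $f\in\F^k$ with $Lf=L\psi^\xi$, and put $\omega=\psi^\xi-f$. Then
$L\omega=0$, and $\sum_{|\alpha|=j}\|\omega(\alpha)\|^2$ is bounded in $j$.
Let $\omega_j$ be the restriction of $\omega$ to the lengths at most $j$. The
vectors $L\omega_j$ are bounded and supported on the lengths $j,j+1$, so they
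tend weakly to zero. If $g\in\F^k$ and $L^*g$ is finitely supported, then
$$\langle\omega,L^*g\rangle=\lim_j\langle L\omega_j,g\rangle=0.$$
Hence $\omega=0$, and $\psi^\xi$ is square summable. Summing over an
orthonormal basis of $W$ gives $\sum_\alpha\|V_\alpha^*v\|^2<\infty$. By
(\ref{eq:psi}), $v=0$.

{\bf The case $Y=0$.}
For $w\in H$ put
$$\epsilon_j(w)=\sum_{|\alpha|=j}\dist(V_\alpha^*w,W_1)^2\le\|w\|^2.$$
If $w\in V_\beta W_1$, then $\epsilon_j(w)=0$ for $j>|\beta|$ by
(\ref{eq:cancel}). By density, $\epsilon_j(w)\to0$ for all $w$. The
$\epsilon_j$ are quadratic forms on the finite dimensional space $W/W_1$, on
which $\epsilon_0$ is positive definite. So $\epsilon_j\le\epsilon_0/2$ on $W$
for some $j$. For $w\in W$ it follows that
$$\epsilon_{i+j}(w)=\sum_{|\alpha|=i}\epsilon_j(V_\alpha^*w)\le
\tfrac12\epsilon_i(w).$$
Thus $\psi^\xi\in\F^k$ for every $\xi\in W\ominus W_1$.

For such $\xi$ put $f=\psi^\xi-\psi^\xi(\emptyset)\otimes\Omega$. By
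(\ref{eq:psi}),
$Lf=y_0\otimes\Omega+\sum_{a\in\Lambda_+}y_a\otimes\delta_a$ with some
$y_0,y_a\in\C^k$. Since $f(\emptyset)=0$, (\ref{eq:dual}) gives
$LD_af=y_a\otimes\Omega$. As $Y=0$, we get first $y_a=0$, then $y_0=0$, and
finally $f=0$. So every coordinate $w$ of $v$ satisfies $V_a^*w\in W_1$ for
all $a\in\Lambda$, and $w=\sum_aV_aV_a^*w\in\K$.
\end{proof}

\subsection{Counting eigenvalues}
We use the standard linearization $T=bL_0^{-1}c$, where $L_0$ is an invertible
pencil and $b,c$ are scalar matrices. (The matrices of this form include the
scalar matrices and the generators, and they are closed under sums, products
and inverses.) Put
$$L(z)=\begin{bmatrix}L_0&c\\ b&z\end{bmatrix},$$
and let $k$ be its size. The Schur complement is $z-T$. So $L(z)$ is
invertible, or injective, exactly when $T-z$ is.

The next proof passes to irreducible blocks and continues in $z$ up to a
resolvent point. This pattern also occurs in \cite{CKMYZ}, where it is applied
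to the Dyson equation.

\begin{lemma}\label{lem:count}
There is an integer $m\ge2$ with the following property. If $V$ is a system,
$z_1,\dots,z_m$ are distinct, and $L(z_j)^Vv_j=0$ for all $j$, then two of the
vectors $v_j$ are orthogonal.
\end{lemma}
\begin{proof}
{\bf Eigenvalues on the Fock space.}
Let $\Sigma$ be the set of $z$ for which $L(z)$ is not injective. Its points
are atoms of $\mu_T$, so it is countable. The kernel of $L(z)$ is invariant
under right multiplication, so for $z\in\Sigma$ it contains a vector $f$ with
$f(\emptyset)\ne0$. Consequently $z\in\Sigma$ if and only if there are a finite
model of dimension $k(|\Lambda|+1)^3$ and a vector $v\in E^k$ with
$L(z)^{\tilde V}v=0$ and $\tilde Q_0v\ne0$. By (\ref{eq:gram}) and the
Tarski--Seidenberg theorem, $\Sigma$ is semialgebraic. Hence it is finite.

{\bf Eigenvalues in a finitely generated system.}
Let $V$, $W_1$ and $\K$ be as in Lemma \ref{lem:localization}, with
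$\dim W_1\le k(|\Lambda|+1)^2$. Let $Z$ be the set of $z$ with the following
property: for some $g,g'\in GL_k(\C)$, the pencil $gL(z)g'$ is block upper
triangular with square diagonal blocks, and for one of these blocks $L'$ the
operator $(L')^V$ annihilates a nonzero vector with coordinates in $\K$.

If $z\notin\Sigma$ and $\ker L(z)^V\ne0$, then $z\in Z$. Indeed, take a
triangular form with irreducible diagonal blocks. These blocks are injective.
The last nonzero block component of a kernel vector is annihilated by the
corresponding diagonal block, and Lemma \ref{lem:localization} applies.

If $z\in Z$, then $L'$ is not invertible by Lemma \ref{lem:weyl}, and so
$L(z)$ is not invertible. Thus $Z\subseteq\sigma(T)$. By Chevalley's theorem
$Z$ is a constructible subset of $\C$, hence finite or cofinite. Being
bounded, it is finite.

The definition of $Z$ involves $V$ only through the matrices of the identity
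and of the operators $V_a+V_{\bar a}^*$, regarded as maps from $\K$ to the sum
of their images. The sizes of these matrices are bounded in terms of $k$ and
$|\Lambda|$. So $Z$ is a fibre of one of finitely many constructible families.
The finite fibres of a constructible family have bounded cardinality. Hence
$|Z|\le m_0$, where $m_0$ does not depend on $V$ or $W_1$.

{\bf Conclusion.}
Let $m=m_0+|\Sigma|+2$ and suppose that no two of the $v_j$ are orthogonal. We
may assume that $z_1,\dots,z_{m_0+1}\notin\Sigma$. Lemma \ref{lem:correlated},
applied to $v_1$, gives a coinvariant space $W_1$. The closed span $H_1$ of
the spaces $V_\beta W_1$ reduces $V$, and $Q_0H_1=0$. Since $v_1\in H_1^k$,
the projection of each $v_j$ onto $H_1^k$ is a nonzero kernel vector of
$L(z_j)^V$. So the set $Z$ of the restricted system contains
$z_1,\dots,z_{m_0+1}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{theo:rational}}
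\begin{proof}
{\bf The estimate (1).}
We may assume that $|z_0|\le\|T\|+1$. Consider all finite models on a fixed
space $E$ of dimension $mk(|\Lambda|+1)^3$, together with vectors
$v_1,\dots,v_m\in E^k$ and points $z_1,\dots,z_m$ such that
\begin{equation}\label{eq:close}
\|v_1\|=1,\qquad\|v_j-v_1\|\le\tfrac13,\qquad|z_j|\le\|T\|+2.
\end{equation}
These data form a compact semialgebraic set, on which
$\sum_j\|L(z_j)^{\tilde V}v_j\|^2$ is a polynomial. No two of the $v_j$ are
orthogonal. By Lemma \ref{lem:count}, this polynomial can vanish only where
two of the $z_j$ coincide. The \L ojasiewicz inequality
\cite[Sect.~2.6]{BCR} therefore gives $K_1$ and an integer $\kappa\ge1$ with
\begin{equation}\label{eq:loj}
\min_{i\ne j}|z_i-z_j|^\kappa\le K_1\max_j\|L(z_j)^{\tilde V}v_j\|.
\end{equation}
By (\ref{eq:same}), the same inequality holds for the pencils $L(z_j)$
themselves and any $v_j\in\F^k$ which satisfy (\ref{eq:close}).

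Put $F(z)=(-L_0^{-1}cf(z),f(z))$, so that $\|L(z)F(z)\|=\|(T-z)f(z)\|$. Let
$\eta$ be the supremum of this quantity on the disc. We may assume that
$f(z_0)\neq0$. Let $(\rho-|z-z_0|)^\kappa\|F(z)\|$ attain its maximum over the
disc at $z_1$, and put $s=\rho-|z_1-z_0|>0$. For $|z-z_1|\le s/2$ we have
$\|F(z)\|\le2^\kappa\|F(z_1)\|$, and the Schwarz lemma gives
$$\|F(z)-F(z_1)\|\le2^{\kappa+2}s^{-1}|z-z_1|\,\|F(z_1)\|.$$
So the points $z_j=z_1+(j-1)s/(3m2^{\kappa+2})$ and the vectors
$v_j=F(z_j)/\|F(z_1)\|$ satisfy (\ref{eq:close}). By (\ref{eq:loj}),
$$\rho^\kappa\|f(z_0)\|\le s^\kappa\|F(z_1)\|\le
K_1(3m2^{\kappa+2})^\kappa\eta.$$

{\bf Decomposability.}
By (1), $T$ has Bishop's property $(\beta)$: if $f_j$ are holomorphic on an
open set and $(T-z)f_j(z)\to0$ locally uniformly, then $f_j\to0$ locally
uniformly. The same holds for $T^*$, whose entries are also rational. An
operator is decomposable if it and its adjoint both have property $(\beta)$
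\cite[Sect.~2.5]{LN}. Now (\ref{eq:dec}) gives
$\sigma(T_C)\subseteq\overline C$. Applying (1) to $f(z)=(T_C-z)^{-1}\xi$
proves (2). We enlarge $K$ and $\kappa$ so that they serve for $T^*$ too.

{\bf Middle blocks.}
Let $\lambda\notin\supp(\mu_T|_C)$. After removing a null set from $C$, we may
assume that $\dist(\lambda,C)\ge2\rho$ for some $0<\rho\le1$. Put
$e=P(B\cup C)-P(B)$, $S=eTe$ and $d(z)=\min(\rho,\dist(z,\partial B))$.

Let $|z-\lambda|<\rho$ and $d(z)>0$. The open disc with center $z$ and radius
$d(z)$ is either disjoint from $B\cup C$ or contained in $B$. In the first
case we use that $S$ is a diagonal block of $T_{B\cup C}$. In the second case
we use that $S^*$ is a diagonal block of $(T^*)_{\{\bar w:\,w\notin B\}}$. In
both cases (2) gives $\|(S-z)^{-1}\|\le Kd(z)^{-\kappa}$.

For $\zeta\in P(C)\Ha$, the function $f(z)=e(T_C-z)^{-1}(T-\lambda)\zeta$ is
holomorphic for $|z-\lambda|<2\rho$. It satisfies $f(\lambda)=e\zeta$ and
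$(S-z)f(z)=(S-\lambda)e\zeta$. Hence
$$\|f(z)\|\le Kd(z)^{-\kappa}\|(S-\lambda)e\zeta\|$$
almost everywhere on $|z-\lambda|<\rho$. Now $\log\|f\|$ is subharmonic and
$\log d$ is integrable. Averaging over the disc gives
$\|e\zeta\|\le K'\|(S-\lambda)e\zeta\|$, with $K'$ independent of $\zeta$. The
vectors $e\zeta$ are dense in $e\Ha$, because $P(B)\vee P(C)=P(B\cup C)$. So
$S-\lambda$ is bounded below, and therefore invertible.
\end{proof}

\subsection{Application: hyperinvariant subspaces}
\begin{corollary}
Let $T$ be a square matrix with rational entries. Then $T$ has the upper
triangular form property and $\sigma(T)=\supp\mu_T$. If
$\mu_T=\delta_\lambda$, then $T-\lambda$ is nilpotent. Unless $T$ is a scalar,
it has a nontrivial hyperinvariant subspace.
\end{corollary}
\begin{proof}
The first assertion follows from (\ref{eq:dec}). If $\mu_T=\delta_\lambda$,
apply Theorem \ref{theo:rational}(2) with $C=\{\lambda\}$. The resolvent has a
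pole at $\lambda$, so $T-\lambda$ is nilpotent, and for nonscalar $T$ its
kernel is a nontrivial hyperinvariant subspace. If $\mu_T$ is not a point
mass, take $P(B)$ with $0<\mu_T(B)<1$.
\end{proof}

\begin{remark}
If a group $G$ has a free subgroup $G_0$ of finite index $n$, then $\C G$
embeds into $M_n(\C G_0)$ by a trace preserving $*$--homomorphism. So the
results of this section hold for all matrices over the group algebra of a
virtually free group.
\end{remark}

\section{Open problems}\label{chap:open}

\subsection{The inner disc}
For an exceptional $R$--diagonal operator, Theorem \ref{theo:main} determines
the spectrum of every block outside $\D_r$. We have not determined the part
inside $\D_r$ when $\supp(\mu|_C)$ touches the inner circle.

\subsection{Rough boundaries}
The exceptional operators $u|x|$ show that the generators in Theorem
\ref{theo:rational} cannot have arbitrary distributions. The tameness of $B$,
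on the other hand, enters only in the final averaging argument. We have not
been able to remove it. For scalar rational elements which are $R$--diagonal it
is superfluous, by Theorem \ref{theo:rational}(2) and Corollary
\ref{cor:equiv}.

\begin{conjecture}
Every square matrix of rational functions in free semicircular elements and
Haar unitaries is Borel decomposable.
\end{conjecture}

\end{document}
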